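\documentclass{ws-ijmpa}

\begin{document}

\title{BLACK HOLE PRODUCTION AT MID-RAPIDITY FROM THE COLLAPSE OF FOCUSED SHOCK FRONTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
In models with Large Extra Dimensions, the cross section for Black Hole production is usually taken to be a constant times $\pi r_h^2$, where $r_h$ is the Schwarzschild radius of the collision energy. We prove that there is a further production mechanism for $n\ge2$ extra dimensions. Each parton focuses the gravitational shock front of the other onto a line, and the front collapses there. We solve the vacuum Einstein equations in a layer of the interaction region and construct closed trapped surfaces along this line, for every impact parameter and every beam radius. At high energy, the cross section for a trapped surface of radius $r_{\min}$ at mid-rapidity is at least $c\,r_h^2(r_h/r_{\min})^{(n-1)/(n+2)}$. This exceeds the Black Disk and Yoshino-Rychkov values by an unbounded factor. The constant $c>0$ is not evaluated.
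\end{abstract}

\ccode{PACS numbers: 04.50.Gh, 04.70.Bw, 04.20.Ex}

\section{Introduction}

If gravity propagates in $D=4+n$ dimensions, as in the model of Arkani-Hamed, Dimopoulos and Dvali \cite{ADD}, parton collisions above the fundamental Planck mass are expected to form Black Holes (BH). Bock and Humanic \cite{BH} used the CATFISH generator \cite{catfish} to ask whether a mid-rapidity tracking detector at the Large Hadron Collider (LHC) could see them. Their answer depended on the formation model. The summed transverse momentum rose above the QCD background in the first of the three models below, which they regarded as an upper bound on BH formation. It stayed under the background in the other two, which they regarded as lower bounds.

\begin{itemize}
\item \textbf{No Gravitational Loss model (NGL):} The hoop conjecture is used to assign the Black Disk cross section $\pi r_h^2$, where $r_h$ is the Schwarzschild radius of the parton center of mass energy $\sqrt s$.

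\item \textbf{Yoshino-Nambu model (YN)} \cite{YN}: The partons are Aichelburg-Sexl shock waves \cite{AS}. Following Penrose, and Eardley and Giddings \cite{EG}, one finds a marginally trapped surface on the incoming shocks. The cross section is $F(D)\pi r_h^2$.

\item \textbf{Yoshino-Rychkov model (YR)} \cite{YR}: The surface is sought on the outgoing shocks, which bound the region where the metric is known exactly. The numerical values of $F(D)$ run from $2.15$ at $D=6$ to $3.20$ at $D=11$. These are the best published lower bounds known to us.
\end{itemize}

All three models describe one BH which contains both partons, and none uses the metric in the interaction region. The purpose of this work is to enter that region. We show that the outgoing shock fronts themselves collapse, so that no energy-independent $F(D)$ can describe the production of trapped surfaces above a fixed size, even at mid-rapidity.

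The mechanism is simple. A ring of one front is bent toward the axis of the other parton. When the ring has shrunk to radius $r$, its shear has grown in proportion to $r^{-(D-3)/2}$. For $D\ge6$ this outgrows $1/r$, and a thin layer behind the front is then enough to make outgoing light rays converge. The difficulty is to control that layer so close to a caustic.

Several parts of this picture have appeared before. The focusing of the fronts is described by D'Eath and Payne \cite{DP}, and Kaloper and Terning \cite{KT} explained BH formation by the focusing of the partons. Beams of finite radius were treated on the incoming shocks in Ref.~\cite{KV}. Kancheli \cite{Kan} argued from a parton model for a chain of BHs distributed in rapidity, and secondary BHs made from virtual gravitons are discussed in Ref.~\cite{multi}. Simulations at finite boost show large curvature outside the horizons \cite{ONS} and, in four dimensions, strong lensing of the fronts \cite{ZPS}.

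Trapping by the shear of a thin vacuum layer is due to Christodoulou \cite{Chr}, with a scale-critical version by An and Luk \cite{AL}. Li \cite{Li} has recently applied it to colliding short pulses in four dimensions. In those works the incoming pulse is chosen to be strong. Here the data are those of the collision, and the front may be arbitrarily weak to begin with. Formal series followed by a hyperbolic correction were used for short pulses by Jaffe \cite{Jaffe}, and our surface resembles those of the Gibbons-Penrose null shell construction \cite{Gib}. We know of no earlier proof that the focused fronts collapse.

The calculation has three steps:
\begin{romanlist}[(iii)]
\item The metric is expanded in the depth behind the front, with bounds that hold up to the caustic.
\item The truncated expansion is shown to be close to an exact vacuum solution.
\item An explicit closed surface is moved into the layer, where both of its null expansions are negative.
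\end{romanlist}

The next section carries out these steps and derives the cross section.

\section{Results and Calculations}

We first state the collapse theorem and prove it in Secs.~\ref{sec:front}--\ref{sec:surface}. Its consequences for BH production follow in Secs.~\ref{sec:cross} and \ref{sec:line}. As in Refs.~\cite{EG,YN,YR}, gravity is classical, and the brane tension and the compactification are neglected.

\subsection{Focusing of the shock front}\label{sec:front}

Put $m=D-3=n+1$, and let $x\in\mathbb R^{m+1}$ be the transverse coordinate. Two beams, each of energy $\mu=\sqrt s/2$, travel in the null planes $u=0$ and $v=0$. They are centered at $x_1=0$ and $x_2$, with $|x_2|=b$. Each is a point particle ($a=0$) or a smooth, non-negative, rotationally symmetric distribution of transverse radius $a$. Outside the beams the shock potentials are
\begin{equation}
\phi_i=\frac{\sqrt2\,r_0^m}{(m-1)|x-x_i|^{m-1}},\qquad r_0^m=\frac{8\pi G_D\mu}{\Omega_m},
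\end{equation}
where $\Omega_m$ is the volume of the unit $m$-sphere. The ratio $r_h/r_0$ depends only on $D$. Let $H_i$ be the Hessian of $\phi_i$, and let $u_+=\max(u,0)$ and $v_+=\max(v,0)$. Outside the interaction region $u,v>0$, and before caustics, the metric is
\begin{equation}
g=-2\,du\,dv+\left|(1+u_+H_1+v_+H_2)\,dx\right|^2 .
\end{equation}
The region $u>0>v$ is flat. There $g=-2\,dU\,dV+dX^2$, with
\begin{equation}
U=u,\qquad V=v+\phi_1+\tfrac12u|\nabla\phi_1|^2,\qquad X=x+u\nabla\phi_1 .
\label{flat}
\end{equation}

We call the null hypersurface $\{v=0,\ u>0\}$ the \emph{front}. Its generators with $|x|=\rho$ form a ring whose radius $|X|$ shrinks to zero. They have $dV/dU=(r_0/\rho)^{2m}$, so the ring implodes radially in the frame with rapidity
\begin{equation}
y=m\ln(\rho/r_0)
\label{rapidity}
\end{equation}
relative to the center of mass.

\begin{theorem}\label{main}
Let $D\ge6$ and $\Lambda\ge2$. There is a constant $c=c(D,\Lambda)>0$ with the following property. Let $\mu>0$, $a\ge0$ and $b\ge0$ be arbitrary, and let $\rho>0$ satisfy
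\begin{equation}
\rho\ge2a,\quad |\rho-b|\ge2a,\quad \rho+b\le\Lambda|\rho-b|,\quad
\epsilon\equiv\frac{r_0^{2m}}{\rho^{m-1}(\rho+b)^{m+1}}\le\Lambda .
\label{hyp}
\end{equation}
Then for every
\begin{equation}
0<r\le r_*(\rho)\equiv c\,\rho\,\epsilon^{2/(m-2)}
\label{rstar}
\end{equation}
the collision spacetime contains a closed trapped surface which passes through the ring $\rho$ when that ring has shrunk to radius $r$. The surface is a $(D-2)$-sphere, both of its future null expansions are strictly negative, and its area is comparable to $r^{D-2}$.
\end{theorem}

We say that this surface has radius $r$ and rapidity $y$. For any $\mu$, $a$ and $b$, all sufficiently large $\rho$ satisfy (\ref{hyp}). In the proof, $c$ and $C$ denote positive constants which depend only on $D$ and $\Lambda$ and may change from line to line.

Measure lengths in units of $\rho$, and boost so that $\phi_1=R^{1-m}/(m-1)$, where $R=|x|$. We work in the annulus $|R-1|\le1/(4\Lambda)$, which misses both beams. The coefficient $\sqrt2r_0^m$ in $\phi_2$ becomes $2(r_0/\rho)^{2m}$. Hence $H_2/\epsilon$ is bounded on the annulus with all its derivatives, and
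\begin{equation}
\operatorname{tr}H_2=0,\qquad \operatorname{tr}H_2^2\ge c\,\epsilon^2 .
\label{H2}
\end{equation}
The matrix $1+uH_1$ has $m$ angular eigenvalues $f$ and one radial eigenvalue $j$,
\begin{equation}
f=1-\frac{u}{R^{m+1}},\qquad j=m+1-mf .
\end{equation}
The distance from the axis is $|X|=Rf$, and the caustic is $f=0$.

We check that no other part of the front reaches the axis first. By (\ref{flat}), a point is outside the future of the collision surface $u=v=0$ when
\[
V<\min_x\left[\phi_1(x)+\frac{|X-x|^2}{2U}\right].
\]
Outside the beam the minimum has $x$ parallel to $X$, and the bracket is strictly convex in $R$. Its critical point is the generator (\ref{flat}). At the focal point $U=1$, $X=0$, the critical value is $(m+1)/(2m-2)$. Inside the beam $\phi_1$ is superharmonic and $a\le1/2$, so $\phi_1\ge2^{m-1}/(m-1)$, which is strictly larger. Thus the generators with $R$ near $1$ bound the undisturbed flat region all the way to the axis.

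Finally, set $t=U/2+V$ and $z=U/2-V$, and move the origin to this focal point. The generators with $R=1$ become $z=0$, $t=-|X|$. At the focal point $\partial|X|/\partial u=-1$, $\partial z/\partial u=0$ and $\partial z/\partial R=m+1$, so $z$ and $|X|$ are smooth coordinates on the $(u,R)$ plane. The front is therefore
\begin{equation}
t=-|X|+O(z^2+|X|^2),
\label{cone}
\end{equation}
where the remainder is a smooth function of $z$ and $|X|$. The flat region lies to its past.

\subsection{Expansion behind the front}\label{sec:series}

In the interaction region we use double null coordinates,
\begin{equation}
g=-2e^{2w}du\,dv+\gamma_{AB}(dx^A+\beta^Adv)(dx^B+\beta^Bdv).
\label{dn}
\end{equation}
On $u=0$ and on $v=0$ we have $w=0$ and $\beta=0$. The transverse metric is $\gamma=(1+vH_2)^2$ on $u=0$, and $\gamma=\gamma_0\equiv(1+uH_1)^2$ on $v=0$. The torsion vanishes at the corner. We write $g_0=-2\,du\,dv+\gamma_0$ for the flat metric.

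Rendall's theorem applies in any dimension (Ref.~\cite{Rendall}; Theorem 2.1 of Ref.~\cite{CP}). It states that smooth data on two transverse null hypersurfaces, satisfying the Raychaudhuri constraints, determine a unique smooth vacuum solution in a future neighborhood of their intersection. The solution depends smoothly on parameters. Our data form a compact family, parametrized by $\epsilon$ and $\rho/(\rho+b)$. The neighborhood and the bounds on this \emph{corner solution} can therefore be taken uniform.

Define
\[
N=\partial_v-\beta,\qquad P=\tfrac12\gamma^{-1}\partial_u\gamma,\qquad Q=\tfrac12\gamma^{-1}\mathcal L_N\gamma,\qquad \xi=\partial_u\beta .
\]
We use the standard null structure equations (Ref.~\cite{Chr}, and Ref.~\cite{RSR} for general $D$). After the curvature is eliminated by the Gauss and Codazzi equations, they give
\begin{eqnarray}
N\operatorname{tr}Q&=&-\operatorname{tr}Q^2+2(Nw)\operatorname{tr}Q,\label{E1}\\
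\partial_uQ+[P,Q]+\tfrac12(\operatorname{tr}P)Q&=&-\tfrac12(\operatorname{tr}Q)P+\mathcal T,\label{E2}\\
\partial_u(Nw)&=&\tfrac12\left(\operatorname{tr}P\operatorname{tr}Q-\operatorname{tr}PQ\right)+\mathcal T',\label{E3}\\
\mathcal L_N\xi&=&\mathcal U.\label{E4}
\end{eqnarray}
Here $\mathcal T$ and $\mathcal T'$ are sums of contractions of $\mathrm{Ric}[\gamma]$, $\nabla^2w$, $\nabla w\nabla w$, $\nabla\xi$, $\xi\nabla w$ and $\xi\xi$. The term $\mathcal U$ is a sum of contractions of $\nabla Q$, $\nabla(Nw)$, $Q\xi$, $Q\nabla w$ and $(Nw)\xi$. The connection $\nabla$ is that of $\gamma$. The coefficients are constants times powers of $e^{2w}$, and their values will not matter.

Tensors are measured in the frame $e_A=(1+uH_1)^{-1}\partial_A$. It is orthonormal for $\gamma_0$ and parallel along the generators, and it coincides with $\partial/\partial X^A$ on each section of the front at fixed $u$. In this subsection $F=O(M)$ means that $F$, and each of its iterated derivatives by $f\partial_u$, $f\partial_R$ and the rotations of $x$, is bounded by a constant times $M$ for $0<f\le1$. The constant may depend on the number of derivatives. Thus $\partial_u$ and $e_A$ each cost a factor $1/f$.

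We need one integration rule. Suppose that $fM(f)$ is non-increasing in $f$. Then
\begin{equation}
\partial_uF=O(M/f)\ \text{ and }\ F|_{u=0}=O(M(1))\quad\Longrightarrow\quad F=O(M).
\label{rule}
\end{equation}
Indeed, $\partial_R$ and the rotations commute with $\partial_u$, and $\int_f^1M(f')f'^{-1-p}df'\le M(f)f^{-p}$ for $p\ge0$. Derivatives in $u$ are read off from the equation.

The shear of the front and the natural depth scale are
\begin{equation}
\alpha=\epsilon f^{-m/2},\qquad \frac1\ell=\frac1f+\alpha .
\end{equation}
Note that $\ell\le f$ and $\alpha\ell\le1$. A subscript $k$ on a field will denote its coefficient of $v^k$.

\begin{lemma}\label{series}
The Taylor series in $v$ of the corner solution extends to a formal vacuum solution on $0<f\le1$. For each $k\ge1$,
\begin{equation}
\gamma_k,\ w_k,\ \beta_k=O(\alpha\ell^{1-k}).
\label{coef}
\end{equation}
Moreover,
\begin{equation}
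Q_0=(f^mj)^{-1/2}H_2,\qquad (\operatorname{tr}Q)_0=0,\qquad (\operatorname{tr}Q)_1=-\operatorname{tr}Q_0^2 .
\label{first}
\end{equation}
\end{lemma}

\begin{proof}
On the front, $P_0=O(1/f)$ and $\operatorname{tr}P_0=\partial_u\ln(f^mj)$. Also $\mathcal T_0=\mathcal T'_0=0$, because $\gamma_0$ is flat. The trace of (\ref{E2}) and (\ref{H2}) give $(\operatorname{tr}Q)_0=0$. Equations (\ref{E2}) and (\ref{E1}) then give the rest of (\ref{first}). In particular $Q_0=O(\alpha)$.

Suppose that (\ref{coef}) holds through order $k\ge0$. Since $\alpha\ell\le1$, products preserve these bounds. We obtain
\begin{eqnarray*}
Q_i,\ (Nw)_i&=&O(\alpha\ell^{-i}),\qquad\quad\ \ 0\le i<k,\\
P_i,\ \xi_i&=&O(\alpha\ell^{1-i}/f),\qquad 1\le i\le k,\\
\mathcal T_i,\ \mathcal T'_i&=&O(\alpha\ell^{1-i}/f^2),\qquad\! 1\le i\le k .
\end{eqnarray*}
The next order is found in four steps, of which the first two are already done if $k=0$.

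(a) The coefficient of $v^{k-1}$ in (\ref{E1}) gives $(\operatorname{tr}Q)_k=O(\alpha\ell^{-k})$.

(b) Insert this value on the right of (\ref{E2}). In the parallel frame the commutator with $P_0$ is absorbed into $\partial_u$. The coefficient of $v^k$ becomes
\[
\partial_u\left[(f^mj)^{1/2}Q_k\right]=O(\epsilon\ell^{-k}/f),\qquad Q_k|_{u=0}=(-1)^kH_2^{k+1}.
\]
Rule (\ref{rule}) applies because $k\ge1$, and gives $Q_k=O(\alpha\ell^{-k})$. The identity $\partial_v\gamma=2\gamma Q+\mathcal L_\beta\gamma$ then bounds $\gamma_{k+1}$ as claimed, also for $k=0$.

(c) Equation (\ref{E3}) gives $\partial_u(Nw)_k=O(\alpha\ell^{-k}/f)$, with zero initial value. By (\ref{rule}), $(Nw)_k=O(\alpha\ell^{-k})$, and the same holds for $w_{k+1}$.

(d) Equation (\ref{E4}) gives $\xi_{k+1}=O(\alpha\ell^{-k}/f)$. Integrate $\partial_u\beta_{k+1}=\xi_{k+1}$ in coordinates, with zero initial value. For the radial component use (\ref{rule}) with $M=\alpha\ell^{-k}$, and for the angular components use $M=\alpha\ell^{-k}/f$. The frame components carry the extra factors $j$ and $f$ respectively, so $\beta_{k+1}=O(\alpha\ell^{-k})$.

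This completes the induction. The coefficients so defined are real analytic in $(u,x)$. Near $u=0$ they agree with those of the corner solution, which obey the same equations and initial conditions. Every coefficient of the Ricci tensor of the series is therefore analytic and zero near $u=0$. Hence it vanishes identically.
\end{proof}

\subsection{The exact solution in a layer}\label{sec:exact}

Let $g_K$ be the metric (\ref{dn}) with $\gamma$, $w$ and $\beta$ replaced by their Taylor polynomials of degree $K$. For the radius $r$ of Theorem~\ref{main}, define
\begin{equation}
\lambda=\frac{r}{2\rho},\qquad \eta^{-2}=\epsilon\lambda^{1-m/2},\qquad T=\frac f\lambda .
\label{eta}
\end{equation}
Since $m>2$, condition (\ref{rstar}) says exactly that $\eta$ is below a fixed small constant. Also $\lambda=(\epsilon\eta^2)^{2/(m-2)}$ tends to zero with $\eta$, uniformly for $\epsilon\le\Lambda$.

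By \emph{local coordinates} we mean $(u-1)/\lambda$, $v/\lambda$, $(R-1)/\lambda$ and the angles, with the metric divided by $\lambda^2$.

\begin{lemma}\label{layer}
There are $K$ and $\eta_0>0$, depending only on $D$ and $\Lambda$, such that for $\eta\le\eta_0$ the vacuum development of the collision data contains the region
\begin{equation}
0\le v\le\eta^3\lambda,\qquad 1\le T\le5,\qquad |R-1|\le\lambda .
\label{box}
\end{equation}
There its metric $g$ satisfies $\|g-g_K\|_{C^1}\le\eta^{10}$ in local coordinates. On $v=0$, $g$ and $g_K$ agree together with their first derivatives.
\end{lemma}

\begin{proof}
The idea is that errors can grow only as a fixed power of $1/f$, while $K$ can be taken as large as we please.

\emph{Frame.} Put $\delta=\eta^3\lambda T^{1/2}$ and $\nu=v/\delta$, and let
\[
E_0=f\partial_u,\qquad E_1=\delta\,\partial_v,\qquad E_A=\sqrt{f\delta}\,e_A ,
\]
where the labels $A$ of the transverse vectors are distinct from $0$ and $1$. In this frame $g_0/(f\delta)$ is the constant Minkowski metric. For $T\ge c$, the structure functions of the frame and the quantities $E_i\ln(f\delta)$ are bounded with all their frame derivatives. Components of metrics and of their differences will be taken in this frame and divided by $f\delta$.

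\emph{Domain.} Fix a small $\kappa\in(0,1/4]$, and set
\[
\tau=-\ln T+\kappa\nu,\qquad \psi=\nu+\lambda^{-2}(R-1)^2e^{3\tau/2},\qquad \tau_0=\ln\lambda+5\kappa .
\]
Let $\mathcal D=\{\tau_0\le\tau\le1,\ \nu\ge-1,\ \psi\le4\}$. For small $\eta$ it contains (\ref{box}). In $\mathcal D$ we have $T\ge c$ and
\[
|R-1|\le C\lambda T^{3/4}\le C\min(f,\lambda^{1/4}).
\]
On the initial slice $\tau=\tau_0$ we have $e^{-6\kappa}\le f\le e^{-\kappa}$. We choose $\kappa$ so that, for small $\eta$, the part $\nu\ge0$ of this slice lies in the domain of the corner solution.

Direct differentiation gives
\[
E_0\tau=R^{-m-1}(1+\kappa\nu/2),\qquad E_1\tau=\kappa,\qquad E_A\tau=O(\eta^{3/2}).
\]
On $\psi=4$ it gives
\[
E_0\psi=R^{-m-1}\left[\tfrac12\nu+\tfrac32(4-\nu)(1+\kappa\nu/2)\right]\ge1,\quad E_1\psi\ge1,\quad E_A\psi=O(\eta^{3/2}).
\]
Thus the slices of constant $\tau$ and the boundary $\psi=4$ are uniformly spacelike, and the latter is a future boundary. This remains true for metrics whose components are close to those of $g_0$.

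\emph{Size of the error.} Put $\omega=\eta e^{\tau/2}$, which is comparable to $\eta T^{-1/2}$. From (\ref{eta}),
\[
\delta/\ell\le C\omega,\qquad f/\ell\le C\omega^{-2},\qquad f/\delta\le C\omega^{-3}.
\]
By Lemma~\ref{series}, the components of $g_K-g_0$ and their frame derivatives are at most $C_K\omega$.

In the frame $(\partial_u,\partial_v,e_A)$ every derivative costs at most $1/\ell$, so $\partial_v^i\mathrm{Ric}(g_K)$ is bounded by $C_K\ell^{-2-i}$. The Ricci tensor also vanishes to order $K-1$ at $v=0$. Taylor's theorem gives
\[
|\mathrm{Ric}(g_K)(E_i,E_j)|\le C_K(f/\ell)^2(\delta/\ell)^{K-1}\le C_K\omega^{K-5},
\]
and the same bound holds for the first $K-1$ frame derivatives. Measured in the frame, a slice of $\mathcal D$ has volume at most $C(f/\delta)^{(m+1)/2}$. The corresponding $L^2$ norms are therefore at most $C_K\omega^{K-K_0}$, with $K_0=m+6$.

\emph{Equation.} Write $g=g_K+h$ and use the wave map gauge \cite{CB}, with gauge vector
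\[
\Upsilon^\mu=g^{\sigma\varsigma}\left(\Gamma^\mu_{\sigma\varsigma}[g]-\Gamma^\mu_{\sigma\varsigma}[g_K]\right).
\]
The reduced equation $\mathrm{Ric}(g)_{\sigma\varsigma}-\nabla_{(\sigma}\Upsilon_{\varsigma)}=0$ takes the form
\begin{equation}
G^{ij}E_iE_jh=\mathcal F(h,Eh)+2\,\mathrm{Ric}(g_K),\qquad \mathcal F(0,0)=0 .
\label{wave}
\end{equation}
Here $G^{ij}$ is the inverse of the component matrix of $g$. The coefficients of $\mathcal F$ are built from the frame, the components of $g_K$, and their derivatives. For $\nu<0$ we replace the last term of (\ref{wave}) by zero. The resulting source is $C^{K-2}$.

On the initial slice take $h=0$ for $\nu\le0$. For $\nu\ge0$ take the Cauchy data of the corner solution, with the time derivatives of lapse and shift adjusted in the usual way to make $\Upsilon=0$. The corner solution differs from $g_K$ by $O(v^{K+1})$, and $\delta\le C\omega$ on this slice. These data are thus regular across $\nu=0$ and obey the same $L^2$ bound as the source. Since $v=0$ is null for $g_K$, finite propagation speed gives $h=0$ for $\nu\le0$. No condition is needed at $\nu=-1$.

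\emph{Energy estimate.} Let $\mathcal E(\tau)$ be the $L^2$ norm on a slice of all frame derivatives of $h$ of order at most $2D$. The slices have uniformly bounded geometry in the frame. Every point with $\nu\ge0$ is the vertex of an interior cone of fixed size, so the Sobolev constants are uniform.

Commute (\ref{wave}) with the frame and apply the energy inequality for wave equations. The flux through $\psi=4$ has the favorable sign. As long as $\mathcal E\le\omega$, and after replacing $\mathcal E$ by an equivalent energy,
\begin{equation}
\frac{d\mathcal E}{d\tau}\le C_*\mathcal E+C_K\omega^{K-K_0}.
\end{equation}
The constant $C_*$ can be chosen independently of $K$. Indeed, for $\eta$ small in terms of $K$, the finitely many coefficients which enter it are arbitrarily close to their values for $g_0$.

Choose $K$ with $K-K_0\ge\max(2C_*+2,\,2D+20)$, and then choose $\eta_0$. Since $d\omega/d\tau=\omega/2$, Gronwall's inequality gives
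\begin{equation}
\mathcal E\le C_K\,\omega^{K-K_0}.
\label{energy}
\end{equation}
For small $\eta_0$ this improves the assumption $\mathcal E\le\omega$. Local existence and continuation then give a solution on all of $\mathcal D$.

\emph{Gauge.} In $\nu\ge0$ the Bianchi identity gives a linear homogeneous wave equation for $\Upsilon$. This vector vanishes on $\nu=0$. Its Cauchy data vanish because the corner solution satisfies the constraints. Hence $\Upsilon=0$, and $g$ is a vacuum metric. It continues the corner solution and induces the prescribed data on the front, so by geometric uniqueness it is part of the development of the collision.

In (\ref{box}) we have $\omega\le C\eta$. Passing from the frame to a $C^1$ norm in local coordinates loses at most a factor $C\eta^{-6}$. The stated bound follows from (\ref{energy}).
\end{proof}

\subsection{The trapped surface}\label{sec:surface}

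We now complete the proof of Theorem~\ref{main}. In this subsection $t$, $z$ and $X$ are measured in units of $\lambda$, and $\varrho=|X|$. By (\ref{cone}), the front is $t=-\varrho+\lambda e(z,\varrho)$, where $e$ is bounded with its derivatives on bounded sets.

\emph{A surface in flat space.} Fix a smooth even function $W$ with $W(\zeta)=|\zeta|$ for $|\zeta|\ge1$ and $W''>0$ on $(-1,1)$. Consider
\begin{equation}
t=-W(\varrho),\qquad W(\varrho)+W(2z-2)=4 .
\label{S0}
\end{equation}
The second equation bounds a smooth convex body, so (\ref{S0}) is a $(D-2)$-sphere. It lies in $t\le-\varrho$, has $\varrho<4$ and $-1<z<3$, and contains the sphere $z=0$, $\varrho=2$.

The part $\varrho\ge1$ is a spacelike section of the null hypersurface $t=-\varrho$. One of its null expansions, $\theta_-$, is that of the generators and equals $-m/\varrho$. We call the other $\theta_+$.

The part $\varrho\le3$ consists of two caps, which lie in the timelike hyperplanes $2|z-1|=4+t$. In each hyperplane the cap is the graph $t'=-\frac{\sqrt3}2W(\varrho)$, where $t'=\frac{\sqrt3}{2}t$ is proper time. This graph is spacelike. Its expansion along the future unit normal within the hyperplane is
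\[
-\operatorname{div}\frac{\frac{\sqrt3}2\nabla W}{\sqrt{1-\frac34|\nabla W|^2}}<0 .
\]
Its expansion along the normal to the hyperplane is zero. Both null expansions are therefore negative on the caps.

Now replace the first equation of (\ref{S0}) by $t=-W(\varrho)+\lambda\chi_0(\varrho)e(z,\varrho)$. Here $\chi_0$ is a cutoff which vanishes near $0$ and equals $1$ for $\varrho\ge1/2$. For small $\lambda$ the new surface $S_0$ lies in the flat region for $\varrho<1$ and on the front for $\varrho\ge1$. By continuity, with bounded normalizations of the null normals,
\begin{equation}
\theta_-\le-c\ \text{ and }\ \theta_+\le C\ \text{ on }S_0,\qquad \theta_+\le-c\ \text{ for }\varrho\le3 .
\label{flatexp}
\end{equation}

\emph{Moving into the layer.} Let $\chi(\varrho)$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $\varrho\le2$ and $\chi=1$ for $\varrho\ge3$. Keep $u$ and $x$ fixed, and move each point of $S_0$ with $\varrho\ge2$ to
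\[
v=\eta^3\lambda\,\chi(\varrho).
\]
Call the resulting surface $S$. On the moved part $|R-1|\le(3+o(1))\lambda/(m+1)<\lambda$ and $1\le T\le5$, so this part lies in the region (\ref{box}).

We compute its expansions in local coordinates, first for $g_K$. In (\ref{box}), both $\lambda\alpha$ and $\lambda/\ell$ are comparable to $\eta^{-2}$. Lemma~\ref{series} shows that $g_K-g_0$ and its $u$ and transverse derivatives are $O(\eta)$, while $\partial_vg_K=O(\eta^{-2})$.

Parametrize the moved part as a graph $Y$ over the transverse coordinates, with tangent vectors $Y_A$ and induced metric $q$. Its $v$ component is $O(\eta^3)$ in $C^2$. Normalize the null normals by $k_+^v=1$ and $k_-^u=1$. They differ from those of $S_0$ by $O(\eta)$. In addition $k_-^v=O(\eta^3)$, because $\partial_u$ is null and $g_K(\partial_u,Y_A)=O(\eta^3)$. The expansions are
\[
\theta_\pm=-q^{AB}k_\pm^\mu\left[g_{\mu\sigma}\partial_AY_B^\sigma+\left(\partial_\sigma g_{\varsigma\mu}-\tfrac12\partial_\mu g_{\sigma\varsigma}\right)Y_A^\sigma Y_B^\varsigma\right].
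\]
Terms without $\partial_vg_K$ differ from their values on $S_0$ by $O(\eta)$. Terms with both $\partial_vg_K$ and a factor $Y_A^v$ are $O(\eta)$. Since $g_{uu}=g_{uA}=0$ and $q^{AB}=\gamma^{AB}+O(\eta^3)$, only one other term remains:
\begin{equation}
\theta_\pm[S]=\theta_\pm[S_0]+k_\pm^v\,\partial_v\ln\sqrt{\det\gamma}+O(\eta).
\label{theta}
\end{equation}
By Lemma~\ref{layer}, replacing $g_K$ by the exact metric changes only the error term.

Now $\partial_v\ln\sqrt{\det\gamma}=\operatorname{tr}Q+\operatorname{div}\beta$, and $\operatorname{div}\beta=O(\eta)$. Equations (\ref{H2}) and (\ref{first}) give $\operatorname{tr}Q_0^2\ge c\eta^{-4}$ in local coordinates, and Lemma~\ref{series} gives $\partial_v^2\operatorname{tr}Q=O(\eta^{-6})$. At depth $\eta^3\chi$, therefore,
\begin{equation}
\partial_v\ln\sqrt{\det\gamma}\le-\frac{c\chi}{\eta}+C\chi^2+C\eta .
\label{focus}
\end{equation}

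Combine (\ref{flatexp}), (\ref{theta}) and (\ref{focus}). For small $\eta$,
\begin{itemize}
\item $\theta_-\le-c+C\eta<0$ on all of $S$;
\item $\theta_+\le-c+C\eta<0$ where $\varrho\le3$;
\item $\theta_+\le C-c/\eta<0$ where $\varrho\ge3$.
\end{itemize}
On the front the expansions are the same when computed from either side, because the jump $Q_0$ is trace free. Thus $S$ is a closed trapped surface. It contains the unmoved sphere $z=0$, $\varrho=2$, which is the ring $\rho$ at radius $r$. Its area in units of $\lambda$ is bounded above and below. This proves Theorem~\ref{main}.

\subsection{Cross section at mid-rapidity}\label{sec:cross}

Let $\sigma(y,r_{\min})$ be the area of the set of impact parameters, in the two-dimensional impact plane of the brane, for which a trapped surface of radius $r_{\min}$ forms at rapidity $y$.

\begin{corollary}\label{xsec}
Let $n\ge2$ and $L=\ln(r_0/r_{\min})$. There are constants $c',C'>0$, depending only on $D$, such that
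\begin{equation}
\sigma(y,r_{\min})\ \ge\ c'\,r_h^2\,e^{-y/(n+2)}\left(\frac{r_h}{r_{\min}}\right)^{\frac{n-1}{n+2}}
\label{sigma}
\end{equation}
whenever $r_0e^{y/(n+1)}\ge2a$ and
\begin{equation}
-(n+1)L+C'\le y\le\frac{n^2-1}{3n+5}L-C' .
\label{range}
\end{equation}
\end{corollary}

\begin{proof}
Take $\Lambda=2$ and $\rho=r_0e^{y/m}$, and let $c$ be the constant in (\ref{rstar}). The condition $r_*\ge r_{\min}$ is equivalent to $\rho+b\le B$, where
\[
B^{m+1}=r_0^{m+1}e^{-y/2}\left(\frac{c\,r_0}{r_{\min}}\right)^{(m-2)/2}.
\]
For large $C'$, the two inequalities in (\ref{range}) give $c\rho\ge r_{\min}$ and $B\ge8\rho$ respectively.

Put $\vartheta=2^{-1/(m+1)}$, and consider the impact parameters with $\vartheta B\le\rho+b\le B$. They satisfy $b\ge3\rho$ and $\epsilon\le2(r_{\min}/c\rho)^{(m-2)/2}\le2$, so (\ref{hyp}) holds. They fill an annulus of area at least $\pi(1-\vartheta)B^2$, which gives (\ref{sigma}).
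\end{proof}

The other front gives the same bound with $y\to-y$. For $|y|\le1$ the corollary applies when $a\le r_0/4$ and $r_h/r_{\min}$ is large. Since $r_h^2\propto s^{1/(n+1)}$, at fixed $r_{\min}$ we obtain
\begin{equation}
\sigma_{\text{mid-rapidity}}\ \ge\ \text{const}\times s^{3/(2n+4)},
\qquad
\sigma_{\rm NGL},\ \sigma_{\rm YN},\ \sigma_{\rm YR}\ \propto\ s^{1/(n+1)} .
\end{equation}
The first exponent is larger for every $n\ge2$. For $n=7$, the value adopted in Ref.~\cite{BH}, it is $1/6$ in place of $1/8$, and the ratio to the YR cross section grows at least as $(r_h/r_{\min})^{2/3}$. The bound increases toward the lower end of (\ref{range}), where for point particles it grows as $s^{2/(n+2)}$.

\subsection{Collapse along the focal line}\label{sec:line}

The caustic is the line $X=0$, $U=R^{m+1}$, $V=(m+1)R^{1-m}/(2m-2)$. It is spacelike, with proper length element $(D-2)\,d\rho$.

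\begin{corollary}\label{tube}
Let $n\ge2$, and let $\mu>0$, $a\ge0$ and $b\ge0$ be arbitrary. Every ring with $\rho\ge\max(3a,3b,r_0)$ lies on a closed trapped surface at each radius
\begin{equation}
0<r\le c''\,r_0\left(\frac{r_0}{\rho}\right)^{\frac{3n+5}{n-1}},
\end{equation}
where $c''>0$ depends only on $D$.
\end{corollary}

\begin{proof}
These rings satisfy (\ref{hyp}) with $\Lambda=2$, and $\epsilon\ge(3/4)^{m+1}(r_0/\rho)^{2m}$. Insert this in (\ref{rstar}).
\end{proof}

Trapped surfaces thus extend along an entire half-line, even in a head-on collision. They also form when $a\gg r_h$. In that case the incoming system is far too large to meet the hoop or volume criteria quoted in Ref.~\cite{BH}, so those criteria, applied to the incoming system, are not necessary for trapping.

To pass from trapped surfaces to BHs we make the same assumptions as the YN and YR models. Cosmic censorship holds, so that trapped surfaces lie inside the event horizon and the area theorem applies \cite{HE}. The distant past of the incoming shocks is outside the horizon.

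Suppose that (\ref{hyp}) holds for $\rho_1\le\rho\le\rho_2$. Each of these generators of the achronal hypersurface $v=0$ then enters the horizon no later than at radius $r_*(\rho)$. The area element along a generator is constant for $u<0$. For $u>0$ it is proportional to $f^mj$, which decreases, and $j\ge1$. The total horizon area therefore satisfies
\begin{equation}
A_{\rm horizon}\ \ge\ \Omega_m\int_{\rho_1}^{\rho_2}r_*(\rho)^m\,d\rho .
\end{equation}
In this sense $r_*$ is a lower bound on the thickness of the horizon, which contains a long tube around the focal line.

\section{Summary}

We have shown that for two or more extra dimensions the gravitational shock fronts of a high energy collision collapse where they are focused. The proof controls the nonlinear vacuum solution inside the interaction region, and it produces closed trapped surfaces along the focal line for any impact parameter and beam radius. At mid-rapidity the cross section for trapped surfaces of a fixed size grows at least as $s^{3/(2n+4)}$. This improves the YN and YR lower bounds by a power of the energy, and it shows that the Black Disk cross section of the NGL model is not an upper bound.

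The result has definite limits. The constant in (\ref{rstar}) has not been evaluated, so the gain is established only for large $r_h/r_{\min}$, and we give no event rate or transverse momentum spectrum for the LHC. The shocks are impulsive and the beams are round. The classical treatment requires $r_{\min}$ to be well above the Planck length, and the transverse distances to be below the compactification length. The rapidity $y$ is that of the imploding ring, and the motion of the final BHs has not been determined. One expects a thin tube to break up through the Gregory-Laflamme instability \cite{GL}, but we have not proved this. Finally, the argument does not cover $D=4$ or $5$, where the product $f\alpha=\epsilon f^{1-m/2}$ does not grow toward the caustic.

\end{document}
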